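\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Ex}{Example}
\newtheorem{Quest}[Ex]{Question}
\newtheorem{Prop}[Ex]{Proposition}
\newtheorem{Th}[Ex]{Theorem}
\newtheorem{Lemma}[Ex]{Lemma}
\newtheorem{Cor}[Ex]{Corollary}
\newtheorem{Def}[Ex]{Definition}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bo}{\mathfrak b(\omega_1)}
\title{Products of weakly Whyburn Lindel\"of $P$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Assuming $2^{\aleph_1}=\aleph_2$, we construct two weakly Whyburn Lindel\"of $P$-spaces whose product is not weakly Whyburn. This gives a consistent negative answer to a question of Bella, Costantini and Spadaro. For spaces of weight $\aleph_2$ the question turns out to be independent of ZFC. The construction also shows that the $\omega$-modification of $\beta\omega$ is not weakly Whyburn when $2^{\aleph_1}=\mathfrak c$, so a question of Pelant, Tkachenko, Tkachuk and Wilson is independent as well. Finally, we prove that under GCH scattered Lindel\"of $P$-spaces are pseudoradial, and scattered locally compact linearly Lindel\"of spaces are Lindel\"of.
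\end{abstract}
\maketitle

\section{Introduction}

Throughout, ``space'' means Hausdorff space. We write $I\subseteq^*J$ when $I\setminus J$ is countable.

A set $B$ is \emph{almost closed} and \emph{converges} to $x$ if $\cl B\setminus B=\{x\}$. A space is \emph{weakly Whyburn} if each non-closed set $A$ contains an almost closed set converging to a point outside $A$. It is \emph{Whyburn} if that point can be prescribed arbitrarily in $\cl A\setminus A$. Replacing almost closed sets by convergent transfinite sequences in the first definition gives the \emph{pseudoradial} spaces. All three properties pass to closed subspaces.

In a \emph{$P$-space} countable intersections of open sets are open. The \emph{$\om$-modification} $X_\delta$ of a space $X$ has the $G_\delta$ subsets of $X$ as a base. We shall use the following standard facts freely. Countable subsets and Lindel\"of subspaces of a $P$-space are closed, so a continuous map from a Lindel\"of space to a $P$-space is closed. Lindel\"of $P$-spaces are zero-dimensional, and they are preserved by finite products.

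Bella \cite{B} showed that compact weakly Whyburn spaces are pseudoradial, and obtained a first product theorem for them. The parallel theory of Lindel\"of $P$-spaces goes back to Pelant, Tkachenko, Tkachuk and Wilson \cite{PTTW}, and was developed by Bella, Costantini and Spadaro \cite{BCS}. The latter authors proved that the product of two weakly Whyburn Lindel\"of $P$-spaces is weakly Whyburn provided one factor is Whyburn, and they asked whether the proviso is needed. Our main result, Theorem~\ref{main}, says that it is needed if $2^{\aleph_1}=\aleph_2$, and hence under GCH and under PFA.

The two factors are quotients of a single non weakly Whyburn Lindel\"of $P$-space, which we build in ZFC in Section~2. A consistent space of this kind was obtained in \cite{BCS} from a construction of Koszmider and Tall \cite{KT}. One of cardinality $\aleph_2$ was announced in an early abstract of \cite{Sp}, but it does not appear in the current version of that paper. Our space also bears on the question, raised in \cite{PTTW} and repeated in \cite{BCS}, of whether $(\beta\om)_\delta$ is weakly Whyburn. The answer is known to be positive under CH, and we show that it is negative under MA${}+\neg$CH.

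Section~4 concerns a third problem of \cite{BCS}, restated in \cite{Sp}: must a weakly Whyburn Lindel\"of $P$-space be pseudoradial? A scattered version of Kunen's compact space \cite{Ku} was proposed in \cite{BCS} as a source of counterexamples. We prove that under GCH there is no such version.

Two limitations should be stated at once. We do not have a ZFC counterexample to the product question, and we do not settle the pseudoradiality question for general spaces.

\section{A non weakly Whyburn Lindel\"of $P$-space}

We begin with an $\om_1$-analogue of the tower space of Franklin and Rajagopalan \cite{FR}. Each of its points of cofinality $\om_1$ is then replaced by a new copy of the tower, in the manner of Fedorchuk's resolutions \cite{F}, and this step is repeated $\om$ times. A regressive function will keep the result Lindel\"of. Regressive functions are used for a similar purpose by Raghavan and Shelah \cite{RS}.

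\begin{Def}
Let $\theta\ge\om_2$ be regular. A \emph{club tower} is a sequence $\langle C_\ep:\ep<\theta\rangle$ of closed unbounded subsets of $\om_1$, all containing $0$, such that $C_\eta\subseteq^*C_\ep$ for $\ep<\eta$, and no uncountable set is almost contained in every $C_\ep$.
\end{Def}

Let $\bo$ be the least size of a family in ${}^{\om_1}\om_1$ which is unbounded modulo countable sets. It is regular, and $\om_2\le\bo\le2^{\om_1}$. There is a club tower of length $\bo$. Indeed, given fewer than $\bo$ clubs, the closure points of a function dominating their next-element functions form a club almost contained in each of them. So we can choose an almost decreasing sequence in which the nonzero elements of $C_\ep$ are closure points of the $\ep$-th member of an unbounded family. The next-element function of an uncountable set almost contained in all the $C_\ep$ would dominate that family.

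Fix a club tower of length $\theta$. Let $D=\{d_i:i<\om_1\}$ be a set of new points, let $H=D\cup[0,\theta]$, and put
\[
U_\ep=[0,\ep]\cup\{d_i:i\notin C_\ep\}\quad(\ep<\theta),\qquad U_\theta=H.
\]
Give $H$ the coarsest $P$-space topology in which all the sets $U_\ep$ and $\{d_i\}$ are clopen. If $\ep<\eta$, then $U_\ep\setminus U_\eta$ is a countable subset of $D$. Hence the sets
\begin{equation}\label{base}
U_\gamma\setminus\Big(N\cup\bigcup_{\eta\in J}U_\eta\Big),\qquad N\subseteq D\text{ and }J\subseteq\gamma\text{ countable},
\end{equation}
form a base at the ordinal $\gamma\le\theta$. Induction on $\gamma$ now shows that every $U_\gamma$ is Lindel\"of. Let $H^*$ be $H$ together with one more isolated point $*$.

Call $G\subseteq H^*$ \emph{positive} if $\{i:d_i\in G\}$ has uncountable intersection with every $C_\ep$. This holds in particular when $\{i:d_i\in G\}$ is stationary.

\begin{Lemma}\label{top}
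Let $G\subseteq H^*\setminus\{\theta\}$. Then $\theta\in\cl G$ if and only if $G$ is positive or $G\cap\theta$ is unbounded in $\theta$. In both cases $\cl G\cap\theta$ is unbounded in $\theta$.
\end{Lemma}
\begin{proof}
The equivalence follows from \eqref{base}. Suppose $G$ is positive, let $I=\{i:d_i\in G\}$, and fix $\ep<\theta$. By the definition of a club tower, $(I\cap C_\ep)\setminus C_\eta$ is uncountable for some $\eta>\ep$. So $G$ has uncountably many points in the Lindel\"of set $U_\eta\setminus U_\ep$. They accumulate at some ordinal in $(\ep,\eta]$.
\end{proof}

Let $S=\{\delta<\theta:\operatorname{cf}\delta=\om_1\}$. We need Shelah's club guessing theorems, in the form stated in \cite[Theorems 1.1 and 2.1]{SS}. They provide, for each $\delta\in S$, an increasing continuous sequence $\langle\delta_i:i<\om_1\rangle$ cofinal in $\delta$, with the following property: for every club $E\subseteq\theta$ there is $\delta\in S$ such that $\{i:\delta_{i+1}\in E\}$ is stationary in $\om_1$. After changing finitely many terms we may assume that $\delta_0=1$. Taking for $E$ the set of limit points of $W$, we get:
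\begin{equation}\label{guess}
\parbox{0.8\textwidth}{for every unbounded $W\subseteq\theta$ there is $\delta\in S$ such that $W$ meets $(\delta_i,\delta_{i+1}]$ for stationarily many $i$.}
\end{equation}

\begin{Lemma}\label{psi}
For each $\delta\in S$ there is a map $\psi_\delta\colon H^*\setminus\{\delta\}\to D\cup\{*\}$ such that:
\begin{enumerate}
\item[(a)] every fibre of $\psi_\delta$ is clopen in $H^*$;
\item[(b)] $\psi_\delta(\gamma)=d_i$ whenever $\delta_i<\gamma\le\delta_{i+1}$;
\item[(c)] if $\psi_\delta(d_k)=d_i$, then $i<k$;
\item[(d)] $\psi_\delta$ sends $0$, $1$, $\theta$ and $*$ to $*$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $V=U_\delta\setminus U_1$. If $d_k\in V$, then $k\notin C_\delta$, so $m(k)=\max(C_\delta\cap k)$ exists and is less than $k$. For $i<\om_1$ put
\[
V_i=\Big(V\cap\bigcup_{l\le i}U_{\delta_{l+1}}\Big)\cup\{d_k\in V:m(k)\le i\}.
\]
The last set is countable, since $C_\delta$ is unbounded. Thus the $V_i$ are clopen, they increase with $i$, and their union is $V\setminus\{\delta\}$. Let $\psi_\delta$ take the value $*$ outside $V$, and the value $d_i$ on the clopen set $V_i\setminus\bigcup_{l<i}V_l$. Properties (a), (b) and (d) are clear, and (c) holds because $d_k\in V_{m(k)}$.
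\end{proof}

A \emph{node} is a finite, possibly empty, sequence of elements of $S$. Let
\[
Z=\{t\cat\gamma:t\text{ is a node and }\gamma\in[0,\theta]\setminus S\}.
\]
The points $t\cat\theta$ are called \emph{tops}. For each node $t$ we define $\pi_t\colon Z\to H^*$ by recursion on the length of $t$. If $z$ extends $t$, then $\pi_t(z)$ is the entry of $z$ which follows $t$. Otherwise $t=s\cat\delta$ for some $s$ and $\delta$, and we put
\[
\pi_t(z)=\psi_\delta(\pi_s(z)).
\]
By induction, $\pi_t(z)$ is an ordinal exactly when $z$ extends $t$. So the second clause applies exactly when $\pi_s(z)\ne\delta$, and in particular it makes sense.

Give $Z$ the coarsest $P$-space topology making every $\pi_t$ continuous. Two distinct points of $Z$ are separated by $\pi_t$, where $t$ is their longest common initial segment. So $Z$ is Hausdorff.

\begin{Lemma}\label{lind}
$Z$ is Lindel\"of.
\end{Lemma}
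\begin{proof}
Let $\mathcal U$ be an open cover of $Z$. Let $M$ be a countable elementary submodel of a sufficiently large initial part of the universe, containing $\mathcal U$ and all the objects defined above. We show that $\mathcal U\cap M$ covers $Z$.

For $h\in[0,\theta]\cup(D\setminus M)$, let $h^M$ be the least $\gamma\in M\cap[0,\theta]$ with $h\in U_\gamma$. Countable elements of $M$ are subsets of $M$. Therefore \eqref{base} and elementarity give:
\begin{equation}\label{close}
h\text{ belongs to every open subset of $H^*$ which lies in $M$ and contains }h^M.
\end{equation}

Fix $z\in Z$. Put $t_0=\emptyset$. Given a node $t_n\in M$, let $h_n=\pi_{t_n}(z)$ and $\gamma_n=h_n^M$. If $\gamma_n\in S$, continue with $t_{n+1}=t_n\cat\gamma_n$; otherwise stop. We must check that $h_{n+1}$ lies in $[0,\theta]\cup(D\setminus M)$, as $h_0$ does. If $h_n=\gamma_n$, then $h_{n+1}$ is the next entry of $z$. If $h_n\ne\gamma_n$, then $h_{n+1}=\psi_{\gamma_n}(h_n)$. The fibre of $\psi_{\gamma_n}$ through $h_n$ is a closed set missing $\gamma_n$, so by \eqref{close} it is not in $M$. Hence $h_{n+1}\in D\setminus M$.

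Since $z$ is finite, $h_n$ is an ordinal for only finitely many $n$. Once $h_n\in D$, the later terms are in $D$ and have strictly decreasing indices, by Lemma~\ref{psi}(c). So the process stops at some $n$, and $z^*=t_n\cat\gamma_n$ is a point of $Z\cap M$.

By elementarity there are $O\in\mathcal U\cap M$, a countable set $T\subseteq M$ of nodes, and open sets $O_u\in M$ for $u\in T$, such that
\[
z^*\in\bigcap_{u\in T}\pi_u^{-1}(O_u)\subseteq O.
\]
We claim that $\pi_u(z)\in O_u$ for all $u\in T$. If $u=t_k$ with $k\le n$, then $\pi_u(z^*)=\gamma_k$, and \eqref{close} applies. Otherwise $u$ extends $t_k\cat\delta$ for some $k\le n$ and some $\delta\in S\cap M$ different from $\gamma_k$. The fibre of $\psi_\delta$ through $\gamma_k$ is an open set in $M$, so it contains $h_k$. Thus $\pi_{t_k\cat\delta}$ has the same value at $z$ and at $z^*$. This value is in $D\cup\{*\}$, so the recursion gives $\pi_u(z)=\pi_u(z^*)\in O_u$. We conclude that $z\in O$.
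\end{proof}

It follows that each $\pi_t$ is a closed map. For $\gamma\in[0,\theta]\setminus S$ the fibre $\pi_t^{-1}(\gamma)$ is $\{t\cat\gamma\}$. Hence, for such $\gamma$ and for all $P\subseteq Z$,
\begin{equation}\label{lift}
t\cat\gamma\in\cl P\iff\gamma\in\cl{\pi_t(P)}.
\end{equation}

\begin{Ex}\label{Z}
For every club tower, $Z$ is a Lindel\"of $P$-space which is not weakly Whyburn.
\end{Ex}
\begin{proof}
Let $A$ be the set of points of $Z$ which are not tops. By \eqref{lift} it is not closed. Suppose that $B\subseteq A$ and $\cl B\setminus B=\{t\cat\theta\}$. Then $\theta\in\cl{\pi_t(B)}\setminus\pi_t(B)$, so $W=\pi_t(\cl B)\cap\theta$ is unbounded by Lemma~\ref{top}. Take $\delta$ as in \eqref{guess}. By Lemma~\ref{psi}(b), the set $\pi_{t\cat\delta}(\cl B)$ contains $d_i$ for stationarily many $i$, so it is positive. By Lemma~\ref{top} and \eqref{lift}, $t\cat\delta\cat\theta\in\cl B$. This is a second point of $\cl B\setminus B$, a contradiction.
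\end{proof}

To place $Z$ inside $\beta\om$ we use van Douwen's method of embedding $P$-spaces (see \cite{vM}), and we include the short argument.

\begin{Th}\label{beta}
If $\bo\le\mathfrak c$, then $(\beta\om)_\delta$ is not weakly Whyburn. In particular this is so if $2^{\aleph_1}=\mathfrak c$, and hence under {\rm MA}${}+\neg${\rm CH}.
\end{Th}
\begin{proof}
Build $Z$ from a club tower of length $\bo$. The preimages under the maps $\pi_t$ of the sets $U_\ep$ separate the points of $Z$. So $Z$ has a continuous injection into $K_\delta$, where $K$ is the group $2^{\mathfrak c}$.

Let $Q$ be a countable dense subset of $K$. By Sikorski's theorem there is a Boolean homomorphism $h$ from $\mathcal P(Q)$ to the regular open algebra of $K$ with $h(U\cap Q)=U$ for all clopen $U$. Let $u$ be an ultrafilter on that algebra containing the clopen neighbourhoods of $0$. Define $\varphi\colon K\to\beta Q$ by
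\[
\varphi(x)=\{B\subseteq Q:h(B)+x\in u\}.
\]
For clopen $U$ we have $U\cap Q\in\varphi(x)$ if and only if $x\in U$, so $\varphi$ is injective. A regular open subset of $K$ depends on countably many coordinates, so $\varphi$ is continuous on $K_\delta$.

We obtain a continuous injection of $Z$ into $\beta\om$. As $Z$ is a $P$-space, it remains continuous as a map into $(\beta\om)_\delta$. As $Z$ is Lindel\"of, it is a closed embedding. Now apply Example~\ref{Z}.
\end{proof}

Under CH the space $(\beta\om)_\delta$ has character $\aleph_1$ and is therefore Whyburn \cite{PTTW}. So ZFC does not decide whether it is weakly Whyburn.

\begin{Quest}
Is the weak Whyburn property of $(\beta\om)_\delta$ equivalent to {\rm CH}?
\end{Quest}

\section{A product which is not weakly Whyburn}

The space $Z$ fails to be weakly Whyburn because a set accumulating at one top must accumulate at another. We shall glue each top $t\cat\theta$ either to $t\cat0$ or to $t\cat1$. For a suitable tower, either gluing absorbs the unwanted tops, while the two gluings together still separate the points of $Z$.

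\begin{Def}
A club tower is \emph{full} if its length is $\om_2$, the set $D$ is dense in $H$, and the closure of every positive set contains an interval $(\ep,\theta]$ with $\ep<\theta$.
\end{Def}

\begin{Lemma}[{[$2^{\aleph_1}=\aleph_2$]}]\label{full}
There is a full club tower.
\end{Lemma}
\begin{proof}
List the uncountable subsets of $\om_1$ as $\{I_\ep:\ep<\om_2\}$, with $I_0=\om_1$. At stage $\gamma$, take a club $E_\gamma\ni0$ almost contained in every $C_\eta$ with $\eta<\gamma$. Consider those sets $I_\ep\cap E_\gamma$, $\ep\le\gamma$, which are uncountable. There are at most $\aleph_1$ of them. So there is a sequence $\langle x_\xi:\xi<\om_1\rangle$ of countable ordinals which has uncountably many terms in each of these sets and satisfies $x_\xi>\sup_{\zeta<\xi}x_\zeta$ for all $\xi$. Let $C_\gamma$ consist of $0$ and the limit points of this sequence which lie in $E_\gamma$. Then
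\[
\text{if $\ep\le\gamma$ and $I_\ep\cap E_\gamma$ is uncountable, so is $(I_\ep\cap E_\gamma)\setminus C_\gamma$.}
\]
In particular $I_\gamma\not\subseteq^*C_\gamma$, so we have a club tower.

Suppose $\{d_i:i\in I_\ep\}$ is positive and $\ep\le\gamma<\om_2$. Then $I_\ep\cap E_\gamma$ is uncountable. The uncountable set $\{d_i:i\in(I_\ep\cap E_\gamma)\setminus C_\gamma\}$ lies in $U_\gamma$ and has countable intersection with each $U_\eta$, $\eta<\gamma$. By \eqref{base} it accumulates at $\gamma$. Together with Lemma~\ref{top}, this shows that the closure of $\{d_i:i\in I_\ep\}$ contains $[\ep,\theta]$. The case $\ep=0$ shows that $D$ is dense.
\end{proof}

From now on $Z$ is built from a full tower, so $\theta=\om_2$.

\begin{Lemma}\label{cone}
Let $F\subseteq Z$ be closed, and let $t$ be a node such that $\pi_t(F)$ is positive. Then $\pi_t^{-1}((\ep,\theta])\subseteq F$ for some $\ep<\theta$.
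\end{Lemma}
\begin{proof}
Since $\pi_t(F)$ is closed, it contains some interval $(\ep,\theta]$. Observe next that, for any node $u$ and any $\delta\in S$,
\[
\text{if $\pi_u(F)$ contains a final segment of $\delta$, then $[0,\theta]\subseteq\pi_{u\cat\delta}(F)$.}
\]
Indeed, by Lemma~\ref{psi}(b) the closed set $\pi_{u\cat\delta}(F)$ then contains all but countably many points of $D$. Since $D$ is dense and countable sets are closed, it contains $[0,\theta]$.

Now let $z=t\cat\gamma_0\cat\cdots\cat\gamma_n\in Z$ with $\gamma_0>\ep$. Applying the observation $n$ times, we get $\gamma_n\in\pi_u(F)$ for $u=t\cat\gamma_0\cat\cdots\cat\gamma_{n-1}$. By \eqref{lift}, $z\in F$.
\end{proof}

For $j\in\{0,1\}$, let $q_j\colon H^*\to H_j$ be the quotient map which identifies $\theta$ with $j$ and does nothing else. The space $H_j$ is a Hausdorff $P$-space. Define
\[
f_j\colon Z\to\Big(\prod_tH_j\Big)_\delta,\qquad f_j(z)=\langle q_j(\pi_t(z)):t\text{ a node}\rangle,
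\]
and let $X_j=f_j(Z)$. The map $f_j$ is continuous, since $Z$ is a $P$-space. Thus $X_j$ is a Lindel\"of $P$-space and $f_j$ is closed.

\begin{Lemma}\label{fibres}
The fibres of $f_j$ with more than one point are exactly the sets $\{t\cat\theta,\,t\cat j\}$.
\end{Lemma}
\begin{proof}
Suppose $z\ne z'$ and $f_j(z)=f_j(z')$, and let $t$ be the longest common initial segment of $z$ and $z'$. The entries following $t$ must be $\theta$ and $j$. Neither is in $S$, so both sequences end there.

Conversely, $t\cat\theta$ and $t\cat j$ have the same image under $\pi_u$ for every node $u\ne t$. If $u$ does not extend $t$, this is because the recursion defining $\pi_u$ never reads their last entry. If $u$ properly extends $t$, both images are $*$ by Lemma~\ref{psi}(d).
\end{proof}

\begin{Lemma}\label{ww}
$X_0$ and $X_1$ are weakly Whyburn.
\end{Lemma}
\begin{proof}
Fix $j$ and write $f=f_j$. Suppose that $E\subseteq X_j$ is not closed, and that no almost closed subset of $E$ converges to a point outside $E$. Put $A=f^{-1}(E)$ and $F=\cl A$. Since $f$ is closed and onto, $F\ne A$. We have:
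\begin{equation}\label{no}
\text{no closed $G\subseteq Z$ satisfies $G\setminus A=\{z\}$ with $z\in\cl{G\cap A}$.}
\end{equation}
For otherwise $f(G\cap A)$ would be a subset of $E$ with closure $f(G\cap A)\cup\{f(z)\}$, where $f(z)\notin E$.

\smallskip
\emph{Every point of $F\setminus A$ is a top.} Let $z=t\cat\gamma\in F\setminus A$ with $\gamma<\om_2$. By \eqref{base} there is a decreasing sequence $\langle N_i:i<\om_1\rangle$ of clopen subsets of $H$ with intersection $\{\gamma\}$. Pick $a_i\in A\cap\pi_t^{-1}(N_i)$, and let $G$ be the closure of $\{a_i:i<\om_1\}$. The set $\bigcap_i\cl{\{a_k:k\ge i\}}$ is nonempty because $Z$ is Lindel\"of, and it is contained in $\pi_t^{-1}(\gamma)=\{z\}$. As countable sets are closed, $G=\{a_i:i<\om_1\}\cup\{z\}$. This contradicts \eqref{no}.

\smallskip
\emph{If $t\cat\theta\notin A$, then $\pi_t(F)$ is not positive.} Otherwise Lemma~\ref{cone} gives $\ep<\theta$ such that the closed set $G=\pi_t^{-1}((\ep,\theta])$ is contained in $F$. By the previous step, the points of $G$ which are not tops belong to $A$. Let $u\cat\theta\in G$ with $u\ne t$. Then $u$ properly extends $t$, so $u\cat j$ is also in $G$, and therefore in $A$. Since $A$ is a union of fibres of $f$, Lemma~\ref{fibres} gives $u\cat\theta\in A$. Hence $G\setminus A=\{t\cat\theta\}$. By \eqref{lift} this point is in the closure of $G\cap A$, contrary to \eqref{no}.

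\smallskip
Now fix a top $t\cat\theta\in F\setminus A$. Then $\theta\in\cl{\pi_t(A)}\setminus\pi_t(A)$, and $\pi_t(A)$ is not positive. By Lemma~\ref{top}, $\pi_t(A)\cap\theta$ is unbounded. Choose $P\subseteq A$ which $\pi_t$ maps bijectively onto $\pi_t(A)\cap\theta$, and let $G=\cl P$. By \eqref{lift}, $t\cat\theta\in G$. Every point of $G$ extends $t$, because $\pi_t^{-1}([0,\theta])$ is closed.

By \eqref{no}, the set $G\setminus A$ contains another point. It must be a top $u\cat\theta$ with $u$ properly extending $t$. All the points extending $u$ have the same image under $\pi_t$, so at most one of them is in $P$. Thus $\pi_u(P)$ contains at most one ordinal. On the other hand $\theta\in\cl{\pi_u(P)}\setminus\pi_u(P)$. By Lemma~\ref{top}, $\pi_u(P)$ is positive, and then so is $\pi_u(F)$. This contradicts the second step, applied to $u$.
\end{proof}

\begin{Th}[{[$2^{\aleph_1}=\aleph_2$]}]\label{main}
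There are two weakly Whyburn Lindel\"of $P$-spaces, of cardinality and weight $\aleph_2$, whose product is not weakly Whyburn.
\end{Th}
\begin{proof}
Take $X_0$ and $X_1$. They have cardinality $\aleph_2$, and their weight is at most $\aleph_2^{\aleph_0}=\aleph_2$. It is exactly $\aleph_2$, as witnessed by the isolated points $f_j(\langle\gamma+1\rangle)$ of the subspace $f_j(\{\langle\gamma+1\rangle:0<\gamma<\om_2\})$. Both spaces are weakly Whyburn by Lemma~\ref{ww}.

By Lemma~\ref{fibres}, the continuous map $(f_0,f_1)\colon Z\to X_0\times X_1$ is injective. Its domain is Lindel\"of and its range is a $P$-space, so it is a closed embedding. By Example~\ref{Z}, $X_0\times X_1$ is not weakly Whyburn.
\end{proof}

\begin{Cor}[{[$2^{\aleph_1}=\aleph_2$]}]
There is a weakly Whyburn Lindel\"of $P$-space whose square is not weakly Whyburn.
\end{Cor}
\begin{proof}
Take $X_0\oplus X_1$.
\end{proof}

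The product theorem of \cite{BCS} is proved there for a pseudoradial $P$-space of radial character $\om_1$ and a weakly Whyburn $P$-space of countable extent. By Lemma~\ref{regular} below, our factors are pseudoradial, with sequences of length at most $\om_2$. So $\om_1$ cannot be replaced by $\om_2$ in that theorem.

Some hypothesis is necessary for an example of weight $\aleph_2$. Let $\mathfrak p(\om_1)>\aleph_2$ denote the following statement: for any $\aleph_2$ subsets of $\om_1$ whose countable subfamilies have uncountable intersection, some uncountable set is almost contained in all of them. It is consistent with ZFC, as a consequence of Baumgartner's axiom with CH and $2^{\aleph_1}>\aleph_2$ (see \cite{T}).

\begin{Prop}[{[$\mathfrak p(\om_1)>\aleph_2$]}]
Every Lindel\"of $P$-space of character at most $\aleph_2$ is weakly Whyburn.
\end{Prop}
\begin{proof}
Let $A$ be a non-closed set. Suppose first that some $x\notin A$ is in the closure of a set $B\subseteq A$ of size $\aleph_1$. Apply the hypothesis to the traces on $B$ of a base at $x$. We get an uncountable $B'\subseteq B$ almost contained in each neighbourhood of $x$. Then $B'\cup\{x\}$ is Lindel\"of, hence closed, and $B'$ converges to $x$.

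Suppose now that $A$ contains the closures of its subsets of size at most $\aleph_1$. Fix $x\in\cl A\setminus A$ and a clopen base $\{V_\alpha:\alpha<\om_2\}$ at $x$. Any $\aleph_1$ clopen neighbourhoods $W_i$ of $x$ have a common point in $A$. To see this, pick $a_i\in A\cap\bigcap_{k\le i}W_k$ and take a point of $\bigcap_i\cl{\{a_k:k\ge i\}}$. So we can choose $x_\alpha\in A\cap\bigcap_{\beta\le\alpha}V_\beta$ for $\alpha<\om_2$. Let $G$ be the closure of the set of these points. Then $x\in G$. Any other point of $G$ lies outside some $V_\alpha$, so it belongs to $\cl{\{x_\beta:\beta<\alpha\}}\subseteq A$. Hence $G\setminus\{x\}$ is an almost closed subset of $A$ converging to $x$.
\end{proof}

\begin{Cor}
It is independent of {\rm ZFC} whether the product of two weakly Whyburn Lindel\"of $P$-spaces of weight $\aleph_2$ is always weakly Whyburn.
\end{Cor}

\begin{Quest}
Without a restriction on the weight, is there a counterexample in {\rm ZFC}?
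\end{Quest}

\section{Toward pseudoradiality}

If $B$ is almost closed and converges to $p$, then $p$ is a non-isolated point of the closed set $B\cup\{p\}$. So the pseudoradiality of a weakly Whyburn Lindel\"of $P$-space comes down to finding sequences which converge to non-isolated points of its closed subspaces. The following lemma is the argument used in \cite{BCS} for pseudocharacter below $\aleph_\om$.

\begin{Lemma}\label{regular}
Let $p$ be a non-isolated point of a Lindel\"of $P$-space $Y$, and suppose that $\lambda=\psi(p,Y)$ is regular. Then some $\lambda$-sequence in $Y\setminus\{p\}$ converges to $p$.
\end{Lemma}
\begin{proof}
The cardinal $\lambda$ is uncountable. Write $\{p\}=\bigcap_{\alpha<\lambda}V_\alpha$ with $V_\alpha$ clopen, and choose $y_\alpha\ne p$ in $\bigcap_{\beta\le\alpha}V_\beta$. If $O$ is an open neighbourhood of $p$, the closed sets $\bigcap_{\beta\le\alpha}V_\beta\setminus O$ decrease and have empty intersection. Since $Y$ is Lindel\"of, one of them is empty. So $O$ contains a final segment of the sequence.
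\end{proof}

\begin{Th}\label{scat}
Assume that $2^\kappa<\kappa^{+\om}$ for every infinite $\kappa$, as is the case under {\rm GCH}. Then each non-isolated point $p$ of a scattered Lindel\"of $P$-space $X$ is the limit of a sequence in $X\setminus\{p\}$ of uncountable regular length. Consequently $X$ is pseudoradial.
\end{Th}
\begin{proof}
Let $\kappa$ be the least size of a family of neighbourhoods of $p$ whose intersection is not a neighbourhood of $p$. Then $\kappa$ is regular and uncountable. Passing to complements, we find a set $T$ which is a union of $\kappa$ closed sets and satisfies $p\in\cl T\setminus T$.

We claim that $p$ is in the closure of a subset of $X\setminus\{p\}$ of size at most $\kappa$. Suppose not. For each $x\ne p$ fix a clopen neighbourhood $N_x$ of $x$ which misses $p$, and in which every other point has smaller Cantor--Bendixson rank than $x$. We define sets $E_n\subseteq X\setminus\{p\}$ of size at most $\kappa$, and clopen neighbourhoods $W_n$ of $p$ with $W_n\cap E_n=\emptyset$. Our supposition provides $W_n$ once $E_n$ is given. Choose $E_0$ so that the sets $N_x$, $x\in E_0$, cover $T$. Given $E_n$ and $W_n$, for each $x\in E_n$ cover the Lindel\"of set $N_x\cap W_n$ by countably many sets $N_y$ with $y\in N_x\cap W_n$. Each such $y$ has smaller rank than $x$, because $x\notin W_n$. Let $E_{n+1}$ consist of all these points $y$.

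The set $\bigcap_nW_n$ is a neighbourhood of $p$, so it contains some $z\in T$. We can then choose successively points $x_n\in E_n$ of strictly decreasing rank with $z\in N_{x_n}$. This contradiction proves the claim.

Let $Y$ be the closure of a set given by the claim. Then $p$ is not isolated in $Y$, so $\psi(p,Y)\ge\kappa$ by the choice of $\kappa$. As $Y$ is regular and has density at most $\kappa$, its weight is at most $2^\kappa$. Thus $\kappa\le\psi(p,Y)<\kappa^{+\om}$. It follows that $\psi(p,Y)$ is regular, and Lemma~\ref{regular} applies.

Finally, let $A\subseteq X$ be non-closed. Take an isolated point $p$ of $\cl A\setminus A$ and a clopen set $N$ with $N\cap(\cl A\setminus A)=\{p\}$. Applying what we have proved to $N\cap\cl A$, we get a sequence in $A$ converging to $p$.
\end{proof}

A space is \emph{linearly Lindel\"of} if each of its subsets of uncountable regular cardinality has a complete accumulation point. Kunen \cite{Ku} constructed in ZFC a locally compact linearly Lindel\"of space which is not Lindel\"of. Its one-point compactification has a point of uncountable character to which no nontrivial sequence of uncountable regular length converges. The counterexample suggested in \cite{BCS} requires a scattered compact space with such a point.

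\begin{Cor}[{[{\sf GCH}]}]
In a scattered compact space, every point of uncountable character is the limit of a nontrivial sequence of uncountable regular length. Hence every scattered, locally compact, linearly Lindel\"of space is Lindel\"of.
\end{Cor}
\begin{proof}
If $K$ is compact and scattered, then $K_\delta$ is a scattered Lindel\"of $P$-space \cite[Lemma II.7.14]{A}. A point of uncountable character in $K$ is not isolated in $K_\delta$, so Theorem~\ref{scat} gives the first statement.

If $L$ is scattered, locally compact and not Lindel\"of, apply this to the point at infinity of its one-point compactification. The range of the resulting sequence has uncountable regular cardinality and no complete accumulation point in $L$.
\end{proof}

For spaces which need not be scattered, the first case not covered by Lemma~\ref{regular} is pseudocharacter $\aleph_\om$. It can be handled with Chang's conjecture $(\aleph_{\om+1},\aleph_\om)\twoheadrightarrow(\aleph_1,\aleph_0)$. This says that each structure on $\om_{\om+1}$ in a countable language has an elementary substructure of size $\aleph_1$ whose intersection with $\om_\om$ is countable. It is consistent with GCH, relative to large cardinals \cite{LMS}.

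\begin{Th}
Assume that $\aleph_\om$ is a strong limit and that $(\aleph_{\om+1},\aleph_\om)\twoheadrightarrow(\aleph_1,\aleph_0)$. Then every weakly Whyburn Lindel\"of $P$-space of pseudocharacter less than $\aleph_{\om+\om}$ is pseudoradial.
\end{Th}
\begin{proof}
By Lemma~\ref{regular}, it suffices to find a sequence in $Y\setminus\{p\}$ converging to $p$ when $Y$ is a Lindel\"of $P$-space and $\psi(p,Y)=\aleph_\om$. A family of $\aleph_\om$ clopen sets with intersection $\{p\}$ gives a continuous map $e\colon Y\to(2^{\om_\om})_\delta$ with $e^{-1}(e(p))=\{p\}$. Since $Y$ is Lindel\"of, the points of $e(Y)$ have only countably many restrictions to any countable set of coordinates.

Suppose $e(Y)$ contains distinct points $r_\alpha$, $\alpha<\om_{\om+1}$. Apply Chang's conjecture to the function sending $\{\alpha,\beta\}$ to the first coordinate at which $r_\alpha$ and $r_\beta$ differ. We get uncountably many $r_\alpha$ with distinct restrictions to one countable set, which is impossible. So $|e(Y)|\le\aleph_\om$.

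Choose a set $E\subseteq Y\setminus\{p\}$ of size at most $\aleph_\om$ which meets every fibre of $e$ other than $\{p\}$. Since $e$ is closed and $p$ is not isolated, $p\in\cl E$. As $Y$ is a $P$-space, $p\in\cl{E'}$ for some $E'\subseteq E$ with $|E'|<\aleph_\om$. Then $\psi(p,\cl{E'})\le2^{|E'|}<\aleph_\om$, and Lemma~\ref{regular} applies to $\cl{E'}$.
\end{proof}

\begin{Quest}
If $V=L$, is there a weakly Whyburn Lindel\"of $P$-space of pseudocharacter $\aleph_\om$ which is not pseudoradial?
\end{Quest}

\end{document}
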